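\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts, amssymb, amsmath}

\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\sinc}{sinc}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tran}{\mathsf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Optimal small ball probabilities for linear images]{Small ball probabilities for linear images:\\ the optimal exponent and the optimal constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

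\begin{document}

\begin{abstract}
Let $X$ be a random vector with independent coordinates, none of which puts mass more than $p$ on an interval of length $2t$. We prove that for every matrix $A$, a ball of radius $t\|A\|_\HS$ carries at most $(2.923\,p)^{r(A)}$ of the distribution of $AX$, where $r(A)$ is the stable rank. This removes the loss in the exponent from a theorem of Rudelson and Vershynin. Moreover, we find the best possible constant for balls of every radius. It is given by the Jacobi theta function. The main tool is an extension of Ball's integral inequality to the characteristic functions of arbitrary distributions.
\end{abstract}

\maketitle

\section{Introduction}

A small ball inequality says that a random vector is unlikely to land near any prescribed point. Such inequalities are the subject of Littlewood--Offord theory, and they are basic tools in random matrix theory and convex geometry. They are usually stated for the {\em concentration function}
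$$
\LL(Y,t)=\sup_z \Prob\{\|Y-z\|_2\le t\}.
$$

This paper is about the vector $AX$, where $X=(X_1,\ldots,X_n)$ has independent real coordinates and $A$ is a fixed non-zero $m\times n$ matrix. The effective dimension of $AX$ is the {\em stable rank}
$$
r(A)=\frac{\|A\|_\HS^2}{\|A\|^2},
$$
which we do not round to an integer. Rudelson and Vershynin \cite[Theorem~1.5]{RV} proved that if $\LL(X_i,t)\le p$ for all $i$, then
\begin{equation}\label{eq: RV}
\LL\big(AX,\,t\|A\|_\HS\big)\le (C_\varepsilon\, p)^{(1-\varepsilon)\lfloor r(A)\rfloor},\qquad \varepsilon\in(0,1).
\end{equation}
Their constant $C_\varepsilon$ is of order $\varepsilon^{-1/2}$. Our goal is the final form of this inequality, in which neither the exponent nor the constant can be improved.

\subsection{General distributions}

The answer involves the theta function. For $s,\rho>0$, put
$$
\theta(s)=\sum_{k\in\Z}e^{-\pi sk^2},\qquad C(\rho)=\inf_{s>0}\,e^{\pi s\rho^2/2}\,\theta(s).
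$$

\begin{theorem}[Optimal small ball inequality]\label{thm: main}
Let $X_1,\ldots,X_n$ be independent random variables, and let $t,p>0$ be such that $\LL(X_i,t)\le p$ for all $i$. Then for every non-zero $m\times n$ matrix $A$ and every $\rho>0$,
\begin{equation}\label{eq: main}
\LL\big(AX,\,\rho t\|A\|_\HS\big)\le\big(C(\rho)\,p\big)^{r(A)}.
\end{equation}
For each $\rho>0$, the inequality becomes false if $C(\rho)$ is replaced by a smaller number. It also becomes false, whatever the constant, if $r(A)$ is multiplied by a number larger than one.
\end{theorem}

\begin{remark}[The constant]
We will see that
\begin{equation}\label{eq: C bounds}
\sqrt{\pi e}\,\rho\le C(\rho)\le\sqrt{\pi e}\,\rho\;\theta(\pi\rho^2).
\end{equation}
So in the setting of \eqref{eq: RV} the best constant is $C(1)$, and $2.922<C(1)<2.923$. In general, $C(\rho)$ is the exponential growth rate of the number of points of $\Z^d$ in the centered ball of radius $\rho\sqrt{d/2}$; see Mazo and Odlyzko \cite{MO}.
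\end{remark}

\begin{remark}[Small radii]
Clearly $C(\rho)\to1$ as $\rho\to0$. Thus Theorem~\ref{thm: main} has content for every $p<1$. For an orthogonal projection, it bounds by $(C(\rho)p)^d$ the probability that $X$ is within distance $\rho t\sqrt d$ of an affine subspace of codimension $d$. This is a stable version of Odlyzko's bound $p^d$ for the probability that $X$ lies in the subspace \cite{Odlyzko}.
\end{remark}

\subsection{Comparison with a Gaussian vector}

Theorem~\ref{thm: main} comes from an estimate that involves all singular values of $A$. From now on we normalize $t=1/2$, so that the hypothesis concerns intervals of unit length.

\begin{theorem}[Gaussian comparison]\label{thm: det}
Let $X_1,\ldots,X_n$ be independent random variables with $\LL(X_i,1/2)\le p$. Let $\lambda>0$ be such that $\kappa:=p\,\theta(\lambda/2)\le1$. Then for every $m\times n$ matrix $A$ with $\|A\|\le1$ and every $z\in\R^m$,
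$$
\E\exp\big(-\pi\lambda\|AX-z\|_2^2\big)\le\det\big(I+(\kappa^{-2}-1)AA^\tran\big)^{-1/2}.
$$
\end{theorem}

The right side equals $\E\exp(-\pi\lambda\|AG\|_2^2)$, where the $G_i$ are independent centered normal variables with $\E\exp(-\pi\lambda G_i^2)=\kappa$. As a consequence, we can describe the worst case, up to constants, for each prescribed list of singular values.

\begin{corollary}[Prescribed singular values]\label{cor: spectrum}
Let $X_1,\ldots,X_n$ be independent with $\LL(X_i,1/2)\le p\le1/2$, and let $A$ be any matrix, with singular values $s_j$. Then
$$
\sup_z\E\exp\big(-\pi\|AX-z\|_2^2\big)\le\prod_j\Big(1+\frac{\min(s_j,1)^2}{5p^2}\Big)^{-1/2}.
$$
If $1/p$ is an integer, then for any $s_j$ there are such $A$ and $X$ for which the opposite inequality holds with $1/20$ in place of $5$.
\end{corollary}

\subsection{Continuous distributions}

Variables with bounded densities satisfy our hypothesis at every scale, and we can let the scale tend to zero.

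\begin{corollary}[Bounded densities]\label{cor: densities}
Let $X_1,\ldots,X_n$ be independent random variables with densities bounded by $K$. Then for every non-zero $m\times n$ matrix $A$, every $z\in\R^m$ and every $\tau>0$,
\begin{align}
\E\exp\big(-\pi\|AX-z\|_2^2\big)&\le\det\Big(I+\frac{AA^\tran}{2K^2}\Big)^{-1/2},\label{eq: det density}\\
\LL\big(AX,\,\tau\|A\|_\HS\big)&\le\big(2\sqrt{\pi e}\,K\tau\big)^{r(A)}.\label{eq: ball density}
\end{align}
The constant $2\sqrt{\pi e}$ is optimal.
\end{corollary}

The sharp results that followed \cite{RV} concern densities of orthogonal projections. Theorem~1.1 of \cite{RV} bounds the density of a $d$-dimensional projection of $X$ by $(CK)^d$. Livshyts, Paouris and Pivovarov \cite{LPP} showed that the best constant is $C=\sqrt2$. Their bound $(\sqrt2K)^d$ is the limiting case of \eqref{eq: det density} in which $A$ is a large multiple of the projection. Madiman, Melbourne and Xu \cite{MMX} reduced the problem to uniform distributions. Very recently Vu \cite{Vu} found the best bound for each pair $(n,d)$ by determining the maximal sections of the cube. These theorems reach distributions with atoms only after a smoothing step, which does not preserve optimal constants.

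For general matrices, the closest work we know is that of Mendelson and Paouris \cite{MP}. Assuming that all marginals of $X$ have bounded densities, they compare the negative moments of $\|AX\|_2$ with Gaussian ones. They deduce small ball estimates at all scales, with unspecified constants. Theorem~\ref{thm: det} is in the same spirit. It needs independence but no densities, and it yields the exact constant in \eqref{eq: main}.

\begin{remark}[What is not claimed]
The constant $C(\rho)$ is optimal over all $A$ and $p$. It is approached as $p\to0$ and $r(A)\to\infty$. We do not determine the exact worst case for a fixed $p$, or for a fixed list of unequal singular values.
\end{remark}

\subsection{The method}

The passage from one dimension to many follows the plan of Ball \cite{Ball89}, which is also used in \cite{RV,LPP}. If no coordinate has much influence, we apply Fourier inversion and the Brascamp--Lieb inequality. Otherwise we integrate out an influential coordinate and use induction. We adapt this plan to Gaussian kernels in Section~\ref{s: det}.

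Most of the work goes into the one-dimensional estimate that this requires. We write $\phi_X(\xi)=\E e^{2\pi i\xi X}$ and $\sinc\xi=\sin(\pi\xi)/(\pi\xi)$.

\begin{theorem}[Decay of characteristic functions]\label{thm: fourier}
Let $X$ be a random variable with $\LL(X,1/2)\le p$. Then for all real $q\ge2$ and $\lambda>0$,
$$
\sqrt{q/\lambda}\int_\R|\phi_X(\xi)|^q\,e^{-\pi q\xi^2/\lambda}\,d\xi\le p\,\theta(\lambda/2).
$$
\end{theorem}

Suppose that $X$ has density bounded by $K$. Apply the theorem to $X/h$ with $p=Kh$, let $h\to0$, and then let $\lambda\to0$. This gives
\begin{equation}\label{eq: general Ball}
\int_\R|\phi_X(\xi)|^q\,d\xi\le K\sqrt{2/q},\qquad q\ge2.
\end{equation}
For $\phi_X=\sinc$, this is Ball's integral inequality \cite{Ball86}; see \cite{MR} for a discrete analog. We have not found \eqref{eq: general Ball} in the literature for general densities. In \cite{LPP,MMX} it is not needed, since rearrangement first reduces the problem to uniform distributions on intervals. That reduction is not available under a hypothesis on the concentration function at a single scale.

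In Section~\ref{s: separated} we reduce Theorem~\ref{thm: fourier} to uniform distributions on separated sets, and we show that arithmetic progressions are extremal for even $q$. This part uses the classical tools of Erd\H os \cite{Erdos} and of Leader and Radcliffe \cite{LR}; see also \cite{Jus}. Even exponents are then treated in Section~\ref{s: even}.

The difficulty lies in the range $2<q<3$. The theorem is sharp at $q=2$, and for small $\lambda$ interpolation between $q=2$ and $q=4$ loses about one percent. That interpolation would be accurate only if $|\phi_X|$ were nearly constant on the set that carries its $L_2$ norm. In Section~\ref{s: sets} we rule this out by comparing a set with its translates. The estimate is applied in Section~\ref{s: near two}, and Section~\ref{s: completion} completes the proof of Theorem~\ref{thm: fourier}. The examples showing optimality are in Section~\ref{s: optimality}.

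\section{Deduction of Theorem~\ref{thm: main} and the corollaries from Theorem~\ref{thm: det}}\label{s: deduction}

Here we prove the upper bounds. We first recall the Poisson summation formula
$$
\sum_{k\in\Z} e^{-\pi s(k+v)^2}=s^{-1/2}\sum_{k\in\Z} e^{-\pi k^2/s}\cos(2\pi kv).
$$
It shows that
\begin{equation}\label{eq: poisson}
\sum_{k\in\Z}e^{-\pi s(k+v)^2}\le\theta(s)=s^{-1/2}\,\theta(1/s),\qquad v\in\R.
\end{equation}
Thus $\theta(s)$ decreases, while $\sqrt s\,\theta(s)$ increases and tends to $1$ as $s\to0$. Both are at least $1$. We will use these facts freely. The bound $\theta(s)\ge s^{-1/2}$ gives the first inequality in \eqref{eq: C bounds}, and the choice $s=1/(\pi\rho^2)$ gives the second.

\begin{proof}[Proof of inequality \eqref{eq: main}]
Rescale so that $t=1/2$ and $\|A\|=1$. The singular values of $A$ then lie in $[0,1]$, and $\sum_js_j^2=r(A)=:r$. Fix $s>0$ and put $\lambda=2s$ and $\kappa=p\,\theta(s)$. By convexity, $1+(\kappa^{-2}-1)x\ge\kappa^{-2x}$ for $x\in[0,1]$. So if $\kappa\le1$, Theorem~\ref{thm: det} gives
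$$
\E\exp\big(-2\pi s\|AX-z\|_2^2\big)\le\kappa^{r}.
$$
If $\kappa>1$, this is trivial. By Markov's inequality,
$$
\Prob\big\{\|AX-z\|_2\le\rho\sqrt r/2\big\}\le\big(e^{\pi s\rho^2/2}\,\theta(s)\,p\big)^r .
$$
It remains to optimize in $s$.
\end{proof}

\begin{proof}[Proof of the upper bound in Corollary~\ref{cor: spectrum}]
Choose a matrix $B$ with $\|B\|\le1$ such that $BA$ has singular values $\min(s_j,1)$. Since $\|AX-z\|_2\ge\|BAX-Bz\|_2$, we can apply Theorem~\ref{thm: det} to $BA$ with $\lambda=1$. Here $\theta(1/2)<1.42$ and $p\le1/2$, so $\kappa<1$ and $\kappa^{-2}-1\ge(0.49-0.25)/p^2\ge1/(5p^2)$.
\end{proof}

\begin{proof}[Proof of \eqref{eq: det density} and \eqref{eq: ball density}]
Take $R>\max(\|A\|,\sqrt2K)$. Apply Theorem~\ref{thm: det} to $X/h$ and $A/R$, with $p=Kh$ and $\lambda=h^2R^2$. As $h\to0$ we have $\kappa\to\sqrt2K/R<1$, so
$$
\E\exp\big(-\pi\|AX-z\|_2^2\big)\le\det\Big(I+\Big(\frac1{2K^2}-\frac1{R^2}\Big)AA^\tran\Big)^{-1/2}.
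$$
Letting $R\to\infty$ gives \eqref{eq: det density}. To get \eqref{eq: ball density}, use \eqref{eq: main} with $p=2Kt$ and $\rho=\tau/t$, apply \eqref{eq: C bounds}, and let $t\to0$.
\end{proof}

\section{Separated sets}\label{s: separated}

Call a finite set $\Gamma\subset\R$ {\em separated} if the distance between any two of its points is at least $1$.

\begin{lemma}[Decomposition]\label{lem: mixture}
Suppose that $\LL(X,1/2)\le p\le1$. Then there are non-empty separated sets $\Gamma_v$, defined for almost all $v\in(0,p)$, such that for every bounded measurable $g$,
$$
\E g(X)=\int_0^p\sum_{x\in\Gamma_v}g(x)\,dv.
$$
\end{lemma}

\begin{proof}
Let $Q$ be the quantile function of $X$, so that $\E g(X)=\int_0^1g(Q(v))\,dv$. If $v'-v>p$, the interval $[Q(v),Q(v')]$ has probability greater than $p$, so its length exceeds $1$. Therefore $Q(v+p)-Q(v)\ge1$ whenever $Q$ is continuous at $v+p$. This excludes only countably many $v$. Take $\Gamma_v=\{Q(v+kp):\ k=0,1,\ldots;\ v+kp<1\}$.
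\end{proof}

\begin{lemma}[Gaussian sums]\label{lem: gauss sum}
Let $g(x)=e^{-\pi sx^2}$ with $s>0$, and let $l\ge0$ be an integer. If $\Gamma$ is separated and has at most $2l+1$ points, then
$$
\sum_{x\in\Gamma}g(x)\le\sum_{|k|\le l}g(k).
$$
\end{lemma}

\begin{proof}
If $\Gamma$ misses $[-\frac12,\frac12]$, move its point of least modulus to the nearer endpoint of this interval. The set stays separated and the sum grows. So we may assume that $\Gamma$ contains a point $v$ with $|v|\le1/2$. The $k$-th point to the right of $v$ is at least $v+k>0$, and the $k$-th point to the left is at most $v-k<0$. Hence our sum is bounded by a sum of $2l+1$ of the numbers $g(v+k)$, $k\in\Z$. The largest of these are the ones with $|k|\le l$. Now
$$
\sum_{|k|\le l}\big(g(v+k)-g(k)\big)=\sum_{|k|\le l}g(k)\big[g(v)\cosh(2\pi skv)-1\big].
$$
The bracket is non-decreasing in $|k|$. If it is non-positive for $k=l$, we are done. Otherwise, extending the summation to all of $\Z$ increases the right side, and the extended sum is non-positive by \eqref{eq: poisson}.
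\end{proof}

The two lemmas imply that whenever $\LL(X,1/2)\le p$,
\begin{equation}\label{eq: one coordinate}
\E e^{-\pi s(X-z)^2}\le p\,\theta(s),\qquad s>0,\ z\in\R.
\end{equation}

Lemma~\ref{lem: mixture} also reduces Theorem~\ref{thm: fourier} to the following special case.

\begin{proposition}\label{prop: separated}
Let $\phi$ be the characteristic function of the uniform distribution on a separated set $\Gamma$ with $N$ points. Then for all $\lambda>0$ and $q\ge2$,
$$
J(q):=N\sqrt{q/\lambda}\int_\R|\phi(\xi)|^q\,e^{-\pi q\xi^2/\lambda}\,d\xi\;\le\;\Theta:=\theta(\lambda/2).
$$
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm: fourier}, assuming Proposition~\ref{prop: separated}]
We may assume that $p\le1$. Let $N_v=|\Gamma_v|$, and let $\phi_v$ be the characteristic function of the uniform distribution on $\Gamma_v$. Then $N_v\,dv$ is a probability measure on $(0,p)$, and $\phi_X=\int_0^p\phi_v\,N_v\,dv$. Take $L_q$ norms with respect to the measure $\sqrt{q/\lambda}\,e^{-\pi q\xi^2/\lambda}d\xi$. The inequalities of Minkowski and Jensen give
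$$
\|\phi_X\|_q\le\int_0^p(\Theta/N_v)^{1/q}\,N_v\,dv\le(p\,\Theta)^{1/q}. \qedhere
$$
\end{proof}

If $N=1$, then $J(q)=1\le\Theta$. {\em In the proof of Proposition~\ref{prop: separated} we therefore assume that $N\ge2$}, and we keep its notation. Let
$$
D(\xi)=\Big|\frac{\sin\pi N\xi}{N\sin\pi\xi}\Big|
$$
be the value of $|\phi(\xi)|$ for the progression $\Gamma=\{1,\ldots,N\}$.

\begin{lemma}[Even exponents]\label{lem: even}
For every integer $k\ge1$ and every $b>0$,
\begin{equation}\label{eq: progression}
\int_\R|\phi|^{2k}e^{-\pi b\xi^2}\,d\xi\le\int_\R D^{2k}e^{-\pi b\xi^2}\,d\xi.
\end{equation}
Moreover, with $T=\theta(1/b)$,
\begin{align}
N\sqrt b\int_\R|\phi|^2e^{-\pi b\xi^2}\,d\xi&\le T-\frac{T-1}N,\label{eq: second}\\
N\sqrt b\int_\R|\phi|^4e^{-\pi b\xi^2}\,d\xi&\le\frac{2T}3+\frac{3-2T}{3N^2}.\label{eq: fourth}
\end{align}
\end{lemma}

\begin{proof}
Let $S_k=Y_1+\cdots+Y_k-Y_{k+1}-\cdots-Y_{2k}$, where the $Y_i$ are independent and uniform on $\Gamma$. Let $S_k^\circ$ be the same sum for the progression. Multiplied by $\sqrt b$, the two sides of \eqref{eq: progression} are $\E g(S_k)$ and $\E g(S_k^\circ)$, where $g(x)=e^{-\pi x^2/b}$.

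List the values of each of the $2k$ signed summands in increasing order. This identifies both sample spaces with the grid $\{0,\ldots,N-1\}^{2k}$, and $S_k^\circ$ becomes the sum of the coordinates minus $k(N-1)$. By the theorem of de Bruijn, Tengbergen and Kruyswijk \cite{BTK}, the grid has a partition into symmetric chains. This means that along each chain one coordinate rises by one at each step, and $S_k^\circ$ runs through $-l,\ldots,l$ for some $l$. At each step $S_k$ rises by at least $1$. Applying Lemma~\ref{lem: gauss sum} to every chain proves \eqref{eq: progression}.

The law of $S_1^\circ$ is $p_j=(N-|j|)_+/N^2$. So $Np_0=1$ and $Np_j\le1-1/N$ for $j\ne0$, which gives \eqref{eq: second}. The law $p'_j$ of $S_2^\circ$ is symmetric and unimodal, and
$$
Np'_0=N\sum_jp_j^2=\frac23+\frac1{3N^2},\qquad p'_0-p'_1=\frac12\sum_j(p_j-p_{j+1})^2=\frac1{N^3}.
$$
Hence $Np'_j\le\frac23-\frac2{3N^2}$ for $j\ne0$, which gives \eqref{eq: fourth}.
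\end{proof}

\section{Characteristic functions of sets}\label{s: sets}

We now show that a definite part of the $L_2$ norm of the Fourier transform of a set comes from its small values. This is expressed by a comparison with one fixed random variable. Let $V$ be uniform on $[0,1]$, and put
$$
Z=\begin{cases}4V(1-V),&V\le1/4,\\ 3/4,&V>1/4.\end{cases}
$$
Thus $Z$ has density $1/(4\sqrt{1-x})$ on $(0,3/4)$ and an atom at $3/4$. Its mean is $2/3$.

\begin{lemma}[Comparison]\label{lem: sets}
Let $\Omega\subset\R$ be a set of measure $N\in(0,\infty)$, and let $F=|\widehat{\one_\Omega}|^2/N^2$ be the squared modulus of the characteristic function of the uniform distribution on $\Omega$. Then $N\int F=1$, and
$$
N\int_\R F\,\psi(F)\,d\xi\le\E\psi(Z)
$$
for every continuous, non-decreasing, concave function $\psi$ on $[0,1]$.
\end{lemma}

\begin{proof}
By dilation we may assume that $N=1$. Then $\int F=1$ by Plancherel's identity. Since $\psi$ is a constant plus a positive mixture of the functions $\min(x,y)$, $0<y\le1$, it is enough to show that
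\begin{equation}\label{eq: min}
\int F\min(F,y)\le\E\min(Z,y).
\end{equation}

{\bf 1. Rearrangement.} Riesz's inequality \cite[Theorem~3.7]{LL} states that $\int f\,(g*h)$ does not decrease when non-negative functions $f,g,h$ are replaced by their symmetric decreasing rearrangements. By duality, the same is true of $\|g*h\|_2$. A computation for two intervals then gives
\begin{equation}\label{eq: riesz}
\|\one_B*\one_\Omega\|_2^2\le|B|^2-|B|^3/3\qquad\text{if }|B|\le1.
\end{equation}
The choice $B=\Omega$ yields $\int F^2\le2/3=\E Z$. This proves \eqref{eq: min} for $y\ge3/4$.

{\bf 2. Translation.} Let $y=4\mu(1-\mu)$ with $0<\mu\le1/4$. The function
$$
t\mapsto|\Omega\cap(\Omega+t)|=\int F(\xi)\cos(2\pi t\xi)\,d\xi
$$
is continuous, equals $1$ at the origin, and vanishes at infinity. Choose $t$ for which it equals $1-2\mu$, and put $w(\xi)=\sin^2(\pi t\xi)$. Then $\int Fw=\mu$.

We have $\one_\Omega-\one_{\Omega+t}=\one_B-\one_{B'}$ for two sets $B,B'$ of measure $2\mu$. The functions $\one_B*\one_\Omega$ and $\one_{B'}*\one_\Omega$ are non-negative. So Plancherel's identity and \eqref{eq: riesz} give
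$$
\int F^2w=\frac14\big\|\one_B*\one_\Omega-\one_{B'}*\one_\Omega\big\|_2^2\le2\mu^2-\frac43\mu^3=\int_0^\mu4v(1-v)\,dv.
$$
Finally, $\min(F,y)\le wF+(1-w)y$. Therefore
$$
\int F\min(F,y)\le\int_0^\mu4v(1-v)\,dv+(1-\mu)y=\E\min(Z,y). \qedhere
$$
\end{proof}

\begin{lemma}[Moments of $Z$]\label{lem: moments}
For every $u\ge0$ we have $\E Z^u\le(1+u)^{-1/2}$.
\end{lemma}

\begin{proof}
Direct integration gives
$$
\E\log Z=\frac34\log\frac34+\int_0^{1/4}\log(4v)\,dv+\int_0^{1/4}\log(1-v)\,dv=-\frac12.
$$
Let $Y=\log(3/(4Z))$ and $Y'=\max(0,-\log(4V))$. Then $0\le Y\le Y'$. The variable $Y'$ is standard exponential with probability $1/4$, and is zero otherwise. Since $e^{-x}-1+x$ increases for $x\ge0$,
$$
\E e^{-uY}\le1-u\E Y+\E\big(e^{-uY'}-1+uY'\big)=1-u\E Y+\frac{u^2}{4(1+u)}.
$$
Here $\E Y=\frac12+\log\frac34$. Consequently,
$$
\log\E Z^u\le-\frac u2+\frac{u^2}{4(1+u)}=-\frac14\Big(1+u-\frac1{1+u}\Big)\le-\frac12\log(1+u),
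$$
where the last step uses $x-1/x\ge2\log x$ for $x\ge1$.
\end{proof}

\section{Toward Theorem~\ref{thm: fourier}. Even exponents}\label{s: even}

For even $q\ge4$ we prove Proposition~\ref{prop: separated} with a margin, which will be spent on interpolation. We use the expansion
\begin{equation}\label{eq: log sinc}
\log\sinc\xi=-\sum_{j\ge1}\frac{\zeta(2j)}j\,\xi^{2j},\qquad|\xi|<1.
\end{equation}

\begin{lemma}\label{lem: margin}
We have $J(4)\le0.96\,\Theta$, and $J(q)\le0.989\,\Theta$ for all even $q\ge6$.
\end{lemma}

\begin{proof}
Apply \eqref{eq: fourth} with $b=4/\lambda$. Since $N\ge2$, it gives $J(4)\le\max(\frac23T,\frac12T+\frac14)$, where $T=\theta(\lambda/4)\le\sqrt2\,\Theta$. As $\Theta\ge1$, the first claim follows.

Now let $q\ge6$ be even. By \eqref{eq: progression}, we may replace $|\phi|$ by the $1$-periodic function $D$. Put
$$
\ell=1/\lambda,\qquad b=q\ell,\qquad v=\pi(N^2-1)/6\ge\pi/2 .
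$$
We split the integral defining $J(q)$ according to the distance from $\xi$ to $\Z$.

{\bf 1. Far from the integers.} If $1/N\le|\xi|\le1/2$, then $D(\xi)\le1/(2N|\xi|)$. By \eqref{eq: poisson}, the points at distance at least $1/N$ from $\Z$ contribute at most
$$
\sqrt b\,\theta(b)\,\frac{2^{1-q}}{q-1}=\theta(\lambda/q)\,\frac{2^{1-q}}{q-1}\le\sqrt{q/2}\;\frac{2^{1-q}}{q-1}\,\Theta\le\frac{\sqrt3}{160}\,\Theta .
$$

{\bf 2. Near the integers.} If $|\xi|<1/N$, then $D(\xi)=\sinc(N\xi)/\sinc\xi\le e^{-\pi v\xi^2}$ by \eqref{eq: log sinc}. So the remaining points contribute at most
$$
N\sqrt b\sum_{k\in\Z}\int_\R e^{-\pi qv(\xi-k)^2-\pi b\xi^2}\,d\xi=N\sqrt{\frac\ell{v+\ell}}\;\theta\Big(\frac{qv\ell}{v+\ell}\Big)\le\sqrt{\frac3\pi}\;R\,\Theta,
$$
where
$$
R=\sqrt{\frac{v+\pi/6}{v+\ell}}\;\theta\Big(\frac{6v\ell}{v+\ell}\Big)\Big/\theta(2\ell).
$$
Here we used $N^2=\frac6\pi(v+\frac\pi6)$ and $\Theta=\sqrt{2\ell}\,\theta(2\ell)$. Since $\sqrt{3/\pi}+\sqrt3/160<0.989$, it remains to check that $R\le1$.

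If $\ell\ge2v$, then $R\le\frac23\theta(2\pi)<1$. If $\pi/6\le\ell\le2v$, then the square root and the quotient of theta values are both at most $1$. If $\ell\le\pi/6$, then $v\ge\pi/2$ implies
$$
R\le\frac2{\sqrt{3+6\ell/\pi}}\cdot\frac{\theta(9\ell/2)}{\theta(2\ell)}.
$$
For $\ell\le1/3$, the identity in \eqref{eq: poisson} bounds the last quotient by $\frac23\theta(2/3)$. Since $\theta(2/3)<1.25$, we get $R<0.97$. For $1/3\le\ell\le\pi/6$, we get
$$
R\le1.05\,\frac{\theta(3/2)}{\theta(\pi/3)}\le\frac{1.05\cdot1.02}{1.074}<1. \qedhere
$$
\end{proof}

\section{Toward Theorem~\ref{thm: fourier}. Exponents between two and three}\label{s: near two}

In this section we prove that $J(q)\le\Theta$ for
$$
q=2+2u,\qquad0<u\le1/2.
$$
The case $q=2$ is contained in \eqref{eq: second}. The argument depends on the position of $\lambda$ relative to $\lambda_0=\pi/2.15$.

\subsection{Large $\lambda$}

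Here the function $\theta$ varies slowly enough for H\"older's inequality to succeed.

\begin{lemma}\label{lem: theta}
For all $b>0$ we have $\frac d{db}\log\theta(1/b)\le0.295$.
\end{lemma}

\begin{proof}
Since $\theta(1/b)=\sqrt b\,\theta(b)$, the derivative is at most $1/(2b)$. This settles the case $1/b\le0.59$. Otherwise $y:=\pi/b\ge1.85$, and the derivative equals
$$
\frac{2y^2}{\pi\,\theta(1/b)}\sum_{k\ge1}k^2e^{-yk^2}\le\frac{2y^2}\pi\cdot\frac{1.016\,e^{-y}}{1+2e^{-y}}=\frac{2.032}\pi\cdot\frac{y^2}{e^y+2}.
$$
As $2.032/(2.2\pi)<0.295$, it suffices to show that $e^y+2\ge2.2y^2$. For $y\le2$, add the inequalities $e^y\ge e^2y^2/4$ and $2\ge y^2/2$. For $y=2+h$ with $h\ge0$, use $e^y\ge7.3(1+h+h^2/2)$ to get
$$
e^y+2-2.2y^2\ge0.5-1.5h+1.45h^2>0. \qedhere
$$
\end{proof}

\begin{lemma}\label{lem: large lambda}
If $\lambda\ge\lambda_0$, then $J(2+2u)\le\Theta$.
\end{lemma}

\begin{proof}
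Let $T=\theta(\lambda/q)$. H\"older's inequality and the bounds \eqref{eq: second}, \eqref{eq: fourth} with $b=q/\lambda$ give
$$
J(q)\le T\Big(\frac23\Big)^u\Big(1-\frac{T-1}{NT}\Big)^{1-u}\Big(1+\frac{3-2T}{2TN^2}\Big)^u\le T\Big(\frac23\Big)^ue^\Delta,
$$
where
$$
\Delta=\frac1{NT}\Big[\frac{u(3-2T)}{2N}-(1-u)(T-1)\Big].
$$
Lemma~\ref{lem: theta} shows that $\log(T/\Theta)\le0.59\,u/\lambda$. Since $\log(3/2)>0.405$, it is enough to prove that
\begin{equation}\label{eq: Delta}
0.59\,u/\lambda+\Delta\le0.405\,u.
\end{equation}
We always have $\Delta\le u/8$, and this implies \eqref{eq: Delta} for $\lambda\ge2.2$.

Let $\lambda_0\le\lambda\le2.2$. Using $\pi\lambda/2\le3.5$, then $1/(1+u)\le1-2u/3$, and then $e^x\ge ex$, we obtain
$$
T-1\ge2e^{-3.5/(1+u)}\ge2e^{-3.5+7u/3}\ge\frac{14}3e^{-2.5}\,u\ge\frac u3.
$$
If $T\ge3/2$, the bracket in $\Delta$ is negative. If $T<3/2$, it is at most $\frac14[u-(4-2u)(T-1)]\le0$. So $\Delta\le0$, and \eqref{eq: Delta} follows from $0.59/\lambda_0<0.404$.
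\end{proof}

\subsection{Small $\lambda$}

Here we compare the Gaussian weight with $\sinc$. This amounts to replacing the points of $\Gamma$ by unit intervals, so that Lemma~\ref{lem: sets} applies.

\begin{lemma}\label{lem: small lambda}
If $\lambda\le\lambda_0$, then $J(2+2u)\le\Theta$.
\end{lemma}

\begin{proof}
Put
$$
L=\pi/\lambda\ge2.15,\qquad a=e^{2-2L}\le e^{-2.3},\qquad M=\theta(2/\lambda)\ge1+2e^{-2}a,
$$
and consider the functions
$$
H(\xi)=|\phi(\xi)|^2e^{-2L\xi^2},\qquad F(\xi)=|\phi(\xi)|^2\sinc^2\xi.
$$
Since $M=\sqrt{\lambda/2}\,\Theta$, the claim is equivalent to
\begin{equation}\label{eq: goal}
N\int H^{1+u}\le M(1+u)^{-1/2}.
\end{equation}
By \eqref{eq: second}, we know that $N\int H\le M$. Note that $F$ is the function of Lemma~\ref{lem: sets} for the set $\Omega=\Gamma+[-\frac12,\frac12]$, which has measure $N$.

{\bf 1. A pointwise bound.} We claim that $H(\xi)\le F(\xi)$ whenever $H(\xi)>a$. For such $\xi$ we have $\xi^2<1-1/L$. So it suffices to prove that $e^{-L\xi^2}\le\sinc\xi$ for $\xi^2\le1-1/L$. By \eqref{eq: log sinc}, the function $-\xi^{-2}\log\sinc\xi$ increases on $(0,1)$, so only $\xi^2=1-1/L$ has to be checked. Euler's product and Bernoulli's inequality give
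$$
\sinc\xi\ge(1-\xi^2)\prod_{j\ge2}(1-j^{-2})^{\xi^2}=(1-\xi^2)\,2^{-\xi^2}.
$$
Thus we need $L-1-\log L-(1-1/L)\log2\ge0$. The left side increases for $L\ge2$, and it exceeds $0.013$ at $L=2.15$. The claim is proved.

{\bf 2. A concave majorant.} Let $x_0=a(1-u)^{-1/u}$. Define $\psi(x)=x^u$ for $x\ge x_0$, and extend $\psi$ to $[0,x_0]$ by the tangent line at $x_0$:
$$
\psi(x)=x_0^u\,(1-u+ux/x_0),\qquad0\le x\le x_0.
$$
Then $\psi$ is increasing and concave, and $\psi(x)\ge\max(a^u,x^u)$. By Step~1,
$$
H^{1+u}\le a^uH+H(H^u-a^u)_+\le a^uH+F\big(\psi(F)-a^u\big).
$$
Integrating and applying Lemma~\ref{lem: sets}, we get
\begin{equation}\label{eq: via psi}
N\int H^{1+u}\le a^u(M-1)+\E\psi(Z).
\end{equation}

{\bf 3. The cost of the majorant.} The function $-u^{-1}\log(1-u)=\sum_{j\ge0}u^j/(j+1)$ is increasing and convex. Hence $x_0\le4a<0.402$. Also, $\log\frac{x_0}{a(1+u)}$ is convex in $u$, with values $1$ at $u=0$ and $\log\frac83<1$ at $u=1/2$. Hence $x_0\le ea(1+u)$. It follows that
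$$
\E\psi(Z)-\E Z^u=\int_0^{x_0}\frac{\psi(x)-x^u}{4\sqrt{1-x}}\,dx\le\frac1{4\sqrt{0.598}}\cdot\frac{u\,a^ux_0}{2(1+u)}\le0.44\,u\,a^{1+u}.
$$
On the other hand, $(1+u)^{-1/2}\ge e^{-u/2}\ge a^ue^{1.8u}\ge a^u(1+1.8u)$. So
$$
(M-1)\big((1+u)^{-1/2}-a^u\big)\ge3.6\,e^{-2}\,u\,a^{1+u}\ge0.48\,u\,a^{1+u}.
$$
Substituting these two estimates and Lemma~\ref{lem: moments} into \eqref{eq: via psi} gives \eqref{eq: goal}.
\end{proof}

\section{Theorem~\ref{thm: fourier}: completion of the proof}\label{s: completion}

We have proved Proposition~\ref{prop: separated} for $2\le q\le3$ and for even $q$. For the other exponents, apply H\"older's inequality to the function $|\phi(\xi)|e^{-\pi\xi^2/\lambda}$. If $q=(1-u)q_0+uq_1$ with $u\in[0,1]$, it gives
$$
J(q)\le J(q_0)^{1-u}J(q_1)^u\Big(\frac q{q_0^{1-u}q_1^u}\Big)^{1/2}.
$$
For $q_0=3$ and $q_1=4$, use Lemma~\ref{lem: margin} and $1+u/3\le e^{u/3}$ to get
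$$
J(q)\le\big(0.96\,e^{1/6}\sqrt{3/4}\big)^u\,\Theta\le\Theta.
$$
For consecutive even numbers $4\le q_0<q_1$, write $q_1/q_0=e^h\le3/2$. Hoeffding's lemma for a Bernoulli variable states that $(1-u+ue^h)e^{-uh}\le e^{h^2/8}$. Together with Lemma~\ref{lem: margin}, it yields
$$
J(q)\le0.989\,e^{h^2/16}\,\Theta\le0.989\cdot1.011\,\Theta\le\Theta.
$$
This proves Proposition~\ref{prop: separated}, and hence Theorem~\ref{thm: fourier}. \qed

\section{Theorem~\ref{thm: det}. Small and large columns}\label{s: det}

We need Ball's form of the Brascamp--Lieb inequality.

\begin{theorem}[Brascamp--Lieb \cite{BL}, Ball \cite{Ball89}]\label{thm: BL}
Suppose that unit vectors $u_j\in\R^m$ and numbers $c_j>0$ satisfy $\sum_jc_ju_ju_j^\tran=I$. Then for non-negative measurable functions $g_j$ on $\R$,
$$
\int_{\R^m}\prod_jg_j(\ip{u_j}y)\,dy\le\prod_j\Big(\int_\R g_j^{1/c_j}\Big)^{c_j}.
$$
\end{theorem}

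\begin{proof}[Proof of Theorem~\ref{thm: det}]
We use induction on $m$, the case $m=0$ being trivial. Let $a_j$ be the columns of $A$; zero columns can be discarded. Put
$$
\Phi=\E\exp\big(-\pi\lambda\|AX-z\|_2^2\big),\qquad\Sigma=I+(\kappa^{-2}-1)AA^\tran,\qquad c_j=\kappa^{-2}\ip{\Sigma^{-1}a_j}{a_j}.
$$
We have to show that $\Phi\le(\det\Sigma)^{-1/2}$.

{\bf 1. All $c_j$ are at most $1/2$.} Since $\|A\|\le1$, we can write $I-AA^\tran=\sum_kb_kb_k^\tran$ with non-zero vectors $b_k$. Then
\begin{equation}\label{eq: frames}
I=\sum_ja_ja_j^\tran+\sum_kb_kb_k^\tran,\qquad\Sigma=\kappa^{-2}\sum_ja_ja_j^\tran+\sum_kb_kb_k^\tran.
\end{equation}
Define $f_j(\xi)=|\phi_{X_j}(\sqrt\lambda\,\xi)|\,e^{-\pi\xi^2}$. Theorem~\ref{thm: fourier} says that
\begin{equation}\label{eq: fj}
\int_\R f_j^q\le\kappa/\sqrt q,\qquad q\ge2.
\end{equation}
We have $e^{-\pi\lambda\|x\|_2^2}=\int_{\R^m} e^{2\pi i\sqrt\lambda\ip xy}e^{-\pi\|y\|_2^2}\,dy$. By independence and the first identity in \eqref{eq: frames},
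$$
\Phi\le\int_{\R^m}\prod_jf_j(\ip{a_j}y)\prod_ke^{-\pi\ip{b_k}y^2}\,dy.
$$
Write $\Sigma^{-1/2}a_j=\kappa\sqrt{c_j}\,u_j$ and $\Sigma^{-1/2}b_k=\sqrt{c'_k}\,u'_k$ with unit vectors $u_j,u'_k$. By the second identity in \eqref{eq: frames}, the pairs $(c_j,u_j)$ and $(c'_k,u'_k)$ together satisfy the hypothesis of Theorem~\ref{thm: BL}. Replacing $y$ by $\Sigma^{-1/2}y$ and applying that theorem, we get
$$
\Phi\le(\det\Sigma)^{-1/2}\prod_j\Big(\int_\R f_j(\kappa\sqrt{c_j}\,\xi)^{1/c_j}\,d\xi\Big)^{c_j}\prod_k\Big(\int_\R e^{-\pi\xi^2}\,d\xi\Big)^{c'_k}.
$$
By \eqref{eq: fj} with $q=1/c_j$, each integral on the right is at most $1$.

{\bf 2. Some $c_j$ exceeds $1/2$.} Say $c_1>1/2$, and let $\alpha=\|a_1\|_2^2$. Since $\Sigma\preceq\kappa^{-2}I$, we also have $c_1\ge\alpha$. Let $\Pi$ be the orthogonal projection onto $a_1^\perp$. Then
$$
\|AX-z\|_2^2=\alpha(X_1-Y)^2+\|\Pi AX-\Pi z\|_2^2,
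$$
where $Y$ and $\Pi AX$ are functions of $X_2,\ldots,X_n$. Integrate in $X_1$ using \eqref{eq: one coordinate}, and then apply the induction hypothesis to $\Pi A:\R^n\to a_1^\perp$. This gives
$$
\Phi\le p\,\theta(\lambda\alpha)\,(\det\Sigma')^{-1/2},
$$
where $\Sigma'$ is the compression of $\Sigma$ to $a_1^\perp$. By Cramer's rule,
$$
\frac{\det\Sigma'}{\det\Sigma}=\frac{\ip{\Sigma^{-1}a_1}{a_1}}\alpha=\frac{\kappa^2c_1}\alpha.
$$
Since $\theta(s)$ decreases and $\sqrt s\,\theta(s)$ increases,
$$
p\,\theta(\lambda\alpha)\le\kappa\max\big(1,(2\alpha)^{-1/2}\big)\le\kappa\sqrt{c_1/\alpha}.
$$
The last three displays show that $\Phi\le(\det\Sigma)^{-1/2}$.
\end{proof}

\section{Optimality}\label{s: optimality}

It remains to give the examples. We take $t=1/2$. For $h>1$, let the $X_i$ be independent and uniform on $\{h,2h,\ldots,Nh\}$, so that $\LL(X_i,1/2)=p=1/N$.

\begin{proof}[The exponent in Theorem~\ref{thm: main}]
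If $A$ is the $d\times d$ identity matrix, then $r(A)=d$ and $\LL(AX,0)=p^d$. Letting $N\to\infty$ rules out any larger exponent.
\end{proof}

\begin{proof}[The constant in Theorem~\ref{thm: main}]
Define $A:\R^{2d}\to\R^d$ by
\begin{equation}\label{eq: pairs}
(Ax)_i=(x_{2i-1}-x_{2i})/\sqrt2.
\end{equation}
Then $\|A\|_\HS^2=r(A)=d$. Let $\Lambda_d=\{k\in\Z^d:\|k\|_2^2<\rho^2d/2\}$. If $h$ is close enough to $1$, the points $hk/\sqrt2$ with $k\in\Lambda_d$ lie in the centered ball of radius $\rho\sqrt d/2$. Each of them is taken by $AX$ with probability $(1+o(1))p^d$ as $N\to\infty$. So if \eqref{eq: main} holds with a constant $C$ in place of $C(\rho)$, then $C\ge|\Lambda_d|^{1/d}$ for every $d$.

We estimate $|\Lambda_d|$ from below, as in \cite{MO}. Let $\sigma(s)$ be the second moment of the distribution $e^{-\pi sk^2}/\theta(s)$ on $\Z$. It decreases continuously from $\infty$ to $0$. Fix $s$ with $\sigma(s)<\rho^2/2$, and let $\delta>0$. By the law of large numbers, for large $d$ the product distribution gives mass at least $1/2$ to the set of $k\in\Lambda_d$ with $\|k\|_2^2\ge(\sigma(s)-\delta)d$. Each such point has mass at most $e^{-\pi s(\sigma(s)-\delta)d}\,\theta(s)^{-d}$. Hence
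$$
\liminf_{d\to\infty}|\Lambda_d|^{1/d}\ge e^{\pi s\sigma(s)}\,\theta(s).
$$
Letting $\sigma(s)\uparrow\rho^2/2$, we conclude that $C\ge C(\rho)$.
\end{proof}

\begin{proof}[The lower bound in Corollary~\ref{cor: spectrum}]
Take $h=2$ and let $A$ be diagonal. It is enough to show that
$$
\sup_z\E e^{-\pi s^2(X_1-z)^2}\ge\big(1+20N^2\min(s,1)^2\big)^{-1/2}.
$$
For $s\ge1$, the left side is at least $1/N$. For $1/(2N)\le s\le1$, some interval of length $1/s$ contains at least $1/(2s)$ atoms of $X_1$, so the left side is at least $e^{-\pi/4}/(2sN)$. For $s\le1/(2N)$, Jensen's inequality with $z=\E X_1$ shows that it is at least $e^{-\pi s^2N^2/3}$. In each case the claim follows.
\end{proof}

\begin{proof}[The constant in Corollary~\ref{cor: densities}]
Now let the $X_i$ be uniform on $[0,1/K]$, and let $A$ be as in \eqref{eq: pairs}. The density of $AX$ is continuous and equals $(\sqrt2K)^d$ at the origin. So as $\tau\to0$,
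$$
\Prob\{\|AX\|_2\le\tau\sqrt d\}=(1+o(1))\,(\sqrt2K\tau)^d\,v_d,
$$
where $v_d$ is the volume of the ball of radius $\sqrt d$ in $\R^d$. Since $v_d^{1/d}\to\sqrt{2\pi e}$, the constant in \eqref{eq: ball density} cannot be smaller than $2\sqrt{\pi e}$.
\end{proof}

\end{document}
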